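\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ee}{E_{\epsilon}}

\begin{document}

\title{A Short Proof that Full Free Entropy Dimension Excludes Atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Charlesworth and Shlyakhtenko, also
proved by Mai, Speicher and Weber: non-constant self-adjoint polynomials in an
$n$-tuple of free entropy dimension $n$ have non-atomic distributions. In place
of $L^{2}$-homology or estimates for free difference quotients, the proof uses
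the module property of a conditional expectation.
\end{abstract}
\maketitle

\section{Introduction.}

Shlyakhtenko and Skoufranis showed in \cite{SS} that a non-constant
self-adjoint polynomial in free variables with non-atomic laws again has a
non-atomic law. For random matrices converging to such variables, this prevents
a positive fraction of the eigenvalues of the polynomial from collapsing to a
point. Mai, Speicher and Weber \cite{MSW14} replaced freeness by finiteness of
the free Fisher information. Charlesworth and Shlyakhtenko \cite{ChS} then
weakened this to a condition on Voiculescu's non-microstates free entropy
dimension $\delta^{*}$, and it is their result that we reprove here.

\begin{thm*}
Let $y_{1},\dots,y_{n}$ be self-adjoint elements of a tracial von Neumann
algebra with $\delta^{*}(y_{1},\dots,y_{n})=n$. If $P$ is a non-commutative
polynomial which is self-adjoint and not constant, then
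$x=P(y_{1},\dots,y_{n})$ has non-atomic spectral measure, and
$\delta^{*}(x)=1$.
\end{thm*}

As explained in \cite{ChS}, the hypothesis covers free tuples with non-atomic
laws and tuples of finite free entropy or finite free Fisher information, and
no lower bound on $\delta^{*}$ smaller than $n$ would suffice.

We know of two earlier approaches. Write $y=(y_{1},\dots,y_{n})$, and suppose
that $P(y)p=0=qP(y)$ for projections $p$ and $q$. In both, the difficulty is to
show that the derivative of $P$, compressed by $q$ and $p$, vanishes as well.
\begin{enumerate}
\item In \cite{ChS}, the compressed derivative is viewed as a Hochschild cycle.
The analysis is then supplied by the inequality $\delta^{*}\leq\Delta$ of
Connes and Shlyakhtenko \cite[Theorem 4.4]{CS}, where $\Delta$ is the
Murray--von Neumann codimension of the space of cycles. The extensions to
rational and meromorphic functions in \cite{MSY,AMST} also pass through this
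inequality, or its trace-class version, to use the hypothesis $\delta^{*}=n$.
\item In \cite{MSW17}, a quantitative estimate is first proved for tuples of
finite Fisher information. It is derived from Voiculescu's formula for the
adjoints of the difference quotients, Dabrowski's norm bounds for them
\cite[Lemma 12]{Dab}, and Kaplansky's density theorem. The estimate is then
followed along a semicircular perturbation of $y$.
\end{enumerate}

Our proof replaces these arguments by one identity. Let $s$ be a semicircular
$n$-tuple free from $y$, let $\Ee$ be the conditional expectation onto
$W^{*}(y+\epsilon s)$, and put $D_{\epsilon}=(P(y+\epsilon s)-P(y))/\epsilon$.
Since $P(y+\epsilon s)$ can be moved through $\Ee$,
\begin{equation}\label{eq:intro}
q\,D_{\epsilon}\,\Ee(p)=q\,\Ee(D_{\epsilon}\,p).
\end{equation}
As $\epsilon\to0$, the left side tends to the compressed derivative. The right
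side tends to zero along a sequence, because $\delta^{*}(y)=n$ implies, almost
by definition, that $\Ee(s_{j})\to0$ along a sequence.

The steps surrounding \eqref{eq:intro} come from earlier work, and we include
their proofs. Lemma \ref{lem:dimension} is the computation behind
\cite[Lemma 4.1]{CS}. Approximation of $W^{*}(y)$ from within
$W^{*}(y+\epsilon s)$ is used in \cite{CS,MSW17}; in particular, the idea of
replacing $p$ by $\Ee(p)$ is taken from \cite{MSW17}. The final lowering of the
degree is due to Mai, Speicher and Weber \cite{MSW14} and is also used in
\cite{ChS}. The argument closest to ours is that of Shlyakhtenko
\cite[Lemma 2.1]{Shl}, who applies $\Ee$ to the Taylor expansion of a
polynomial relation $F(y)=0$; this corresponds to $p=q=1$. A kernel projection
need not be a polynomial in $y$, so it has no such expansion. Our contribution
is to observe that none is needed if $p$ is conditioned and $q$ is left alone.

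Section \ref{sec:main} contains the whole proof. Apart from the definitions, it
quotes two basic facts from \cite{Voi98}: the formula for the Fisher
information of a semicircular perturbation, and the bound $\chi^{*}<+\infty$.
In Section \ref{sec:cycles}, which is not needed for the theorem, we show that
the same identity recovers the statement that \cite{ChS} imports from
$L^{2}$-homology.

\section{Kernels and Atoms of Polynomials.}
\label{sec:main}

\subsection{Semicircular perturbations and entropy dimension.}

All von Neumann algebras carry a faithful normal tracial state $\tau$. We write
$\norm{a}$ for the operator norm and $\norm{a}_{2}=\tau(a^{*}a)^{1/2}$. The
algebra of non-commutative polynomials is $\C[X_{1},\dots,X_{n}]$.

Fix a self-adjoint tuple $y=(y_{1},\dots,y_{n})$ and put $M=W^{*}(y)$. Let
$s=(s_{1},\dots,s_{n})$ be a free family of semicircular elements of mean $0$
and variance $1$, free from $M$. For $\epsilon\geq0$, let
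\[
\Ee:W^{*}(y,s)\to W^{*}(y_{1}+\epsilon s_{1},\dots,y_{n}+\epsilon s_{n})
\]
be the trace-preserving conditional expectation. It is a bimodule map over its
range, a contraction for $\norm{\cdot}$, and an orthogonal projection for
$\norm{\cdot}_{2}$. The range of $E_{0}$ is $M$. For $a,b\in M$, freeness gives
\begin{equation}\label{eq:free}
\tau(s_{j}as_{i}b)=\delta_{ij}\tau(a)\tau(b),
\qquad\text{and hence}\qquad
E_{0}(s_{j}as_{i}b)=\delta_{ij}\tau(a)b.
\end{equation}

The non-microstates free entropy \cite{Voi98} and the associated dimension are
defined from the free Fisher information $\Phi^{*}$ by
\[
\chi^{*}(y)=\frac{n}{2}\log2\pi e+\frac{1}{2}\int_{0}^{\infty}
\Big(\frac{n}{1+t}-\Phi^{*}(y+\sqrt{t}\,s)\Big)dt,
\qquad
\delta^{*}(y)=n+\limsup_{\epsilon\to0}
\frac{\chi^{*}(y+\epsilon s)}{|\log\epsilon|}.
\]
One always has $\chi^{*}<+\infty$ \cite[Proposition 7.2]{Voi98}. The conjugate
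variables of $y+\epsilon s$ are $\epsilon^{-1}\Ee(s_{j})$
\cite[Corollary 3.9]{Voi98}, so for $\epsilon>0$
\begin{equation}\label{eq:fisher}
\Phi^{*}(y+\epsilon s)=\frac{\eta(\epsilon)}{\epsilon^{2}},
\qquad\text{where}\qquad
\eta(\epsilon)=\sum_{j=1}^{n}\norm{\Ee(s_{j})}_{2}^{2}\in[0,n].
\end{equation}

\begin{lem}\label{lem:dimension}
$\displaystyle\delta^{*}(y)=n-\liminf_{\epsilon\to0}
\frac{1}{|\log\epsilon|}\int_{\epsilon}^{1}\eta(r)\,\frac{dr}{r}$.
\end{lem}

\begin{proof}
Perturbing $y+\epsilon s$ by a further free semicircular tuple of variance $t$
produces the law of $y+rs$, where $r^{2}=\epsilon^{2}+t$. With this change of
variable, \eqref{eq:fisher} gives
\[
\chi^{*}(y+\epsilon s)
=\frac{n}{2}\log2\pi e+\lim_{R\to\infty}
\Big(n\log R-\int_{\epsilon}^{R}\eta(r)\,\frac{dr}{r}\Big)
=\chi^{*}(y+s)-\int_{\epsilon}^{1}\eta(r)\,\frac{dr}{r}.
\]
The constant $\chi^{*}(y+s)$ is finite, since $\eta\leq n$ and
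$\chi^{*}<+\infty$. Now divide by $|\log\epsilon|$.
\end{proof}

\subsection{Limits of conditional expectations.}

\begin{lem}\label{lem:limits}
For $a,b\in M$ and $1\leq j\leq n$, the following limits hold in
$\norm{\cdot}_{2}$ as $\epsilon\to0$:
\[
\Ee(a)\to a,\qquad\Ee(as_{j}b)-\Ee(a)\Ee(s_{j})\Ee(b)\to0.
\]
\end{lem}

\begin{proof}
For any polynomial $A$, the range of $\Ee$ contains $A(y+\epsilon s)$, so
\[
\norm{a-\Ee(a)}_{2}\leq\norm{a-A(y+\epsilon s)}_{2}\to\norm{a-A(y)}_{2}.
\]
Polynomials in $y$ are dense in $L^{2}(M)$, which gives the first limit. The
second expression equals $\Ee\big(as_{j}b-\Ee(a)s_{j}\Ee(b)\big)$. As
$\norm{s_{j}}=2$, its $2$-norm is at most
$2\norm{a-\Ee(a)}_{2}\norm{b}+2\norm{a}\norm{b-\Ee(b)}_{2}\to0$.
\end{proof}

\begin{cor}\label{cor:sequence}
If $\delta^{*}(y)=n$, there is a sequence of positive $\epsilon\to0$ along which
$\norm{\Ee(as_{j}b)}_{2}\to0$ for all $a,b\in M$ and all $j$.
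\end{cor}

\begin{proof}
If $\eta\geq c>0$ near $0$, then Lemma \ref{lem:dimension} would give
$\delta^{*}(y)\leq n-c$. So $\eta(\epsilon)\to0$ along some sequence. Along it
$\norm{\Ee(s_{j})}_{2}\to0$ for every $j$, and Lemma \ref{lem:limits} applies.
\end{proof}

\subsection{Triviality of kernels.}

\begin{thm}\label{thm:kernel}
Suppose that $\delta^{*}(y)=n$, and let $p\in M$ be a nonzero projection. Then
$P(y)p\neq0$ for every nonzero $P\in\C[X_{1},\dots,X_{n}]$.
\end{thm}

\begin{proof}
Otherwise, choose $P\neq0$ of least degree $d$ with $P(y)p=0$. Then $d\geq1$.
By polar decomposition, the left and right supports of $P(y)$ have the same
trace. So there is a projection $q\in M$ with $qP(y)=0$ and
$\tau(q)\geq\tau(p)>0$.

Write $\alpha(W)$ for the coefficient of a monomial $W$ in $P$. By the product
rule, as $\epsilon\to0$,
\[
D_{\epsilon}:=\frac{P(y+\epsilon s)-P(y)}{\epsilon}\ \longrightarrow\
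D:=\sum_{i=1}^{n}\sum_{U,V}\alpha(UX_{i}V)\,U(y)\,s_{i}\,V(y)
\]
in operator norm. Here $U$ and $V$ run over all monomials, including $1$, and
finitely many terms are nonzero. Using in turn $qP(y)=0$, the module property
of $\Ee$, and $P(y)p=0$, we find
\[
qD_{\epsilon}\Ee(p)
=\epsilon^{-1}qP(y+\epsilon s)\Ee(p)
=\epsilon^{-1}q\Ee\big(P(y+\epsilon s)p\big)
=q\Ee(D_{\epsilon}p).
\]
Let $\epsilon\to0$ along the sequence of Corollary \ref{cor:sequence}. The left
side tends to $qDp$ in $\norm{\cdot}_{2}$ by Lemma \ref{lem:limits}. The right
side has $2$-norm at most $\norm{D_{\epsilon}-D}+\norm{\Ee(Dp)}_{2}$, which
tends to $0$ because $Dp$ is a finite sum of terms $as_{i}b$ with $a,b\in M$.
Therefore $qDp=0$.

Now pick a monomial $X_{j}W$ of degree $d$ with $\alpha(X_{j}W)\neq0$. By
\eqref{eq:free},
\[
0=E_{0}(s_{j}\,qDp)=Q(y)p,
\qquad\text{where}\qquad
Q=\sum_{U,V}\alpha(UX_{j}V)\,\tau\big(qU(y)\big)\,V.
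\]
The polynomial $Q$ has degree less than $d$. Only $U=1$ contributes to the
coefficient of $W$ in $Q$, so this coefficient is
$\alpha(X_{j}W)\tau(q)\neq0$. This contradicts the minimality of $d$.
\end{proof}

\begin{proof}[Proof of the theorem stated in the introduction]
For $\lambda\in\R$, the spectral projection $p=1_{\{\lambda\}}(x)\in M$
satisfies $(P-\lambda)(y)p=0$. Since $P-\lambda\neq0$, Theorem
\ref{thm:kernel} gives $p=0$. Thus the spectral measure of $x$ has no atoms.

That this forces $\delta^{*}(x)=1$ is due to Voiculescu \cite{Voi94,Voi98}. It
also follows from Lemmas \ref{lem:dimension} and \ref{lem:limits} applied to
the $1$-tuple $x$, for which $\Ee$ has the commutative range
$W^{*}(x+\epsilon s_{1})$. Given $m$, split $1$ into spectral projections
$e_{1},\dots,e_{m}$ of $x$, each of trace $1/m$. Then, with errors measured in
$\norm{\cdot}_{2}$,
\[
\Ee\Big(\sum_{k}e_{k}s_{1}e_{k}\Big)
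=\Ee(s_{1})\sum_{k}\Ee(e_{k})^{2}+o(1)=\Ee(s_{1})+o(1).
\]
By \eqref{eq:free}, $\norm{\sum_{k}e_{k}s_{1}e_{k}}_{2}^{2}=1/m$. Hence
$\limsup_{\epsilon\to0}\eta(\epsilon)\leq1/m$ for every $m$, and Lemma
\ref{lem:dimension} gives $\delta^{*}(x)=1$.
\end{proof}

\section{Vanishing of Hochschild Cycles.}
\label{sec:cycles}

Identity \eqref{eq:intro} reflects the fact that $\Ee$, as an operator on
$H=L^{2}(W^{*}(y,s))$, commutes with left multiplication by
$y_{j}+\epsilon s_{j}$. In other words,
\begin{equation}\label{eq:commute}
[y_{j},\Ee]=-\epsilon\,[s_{j},\Ee].
\end{equation}
In this form it gives a direct proof of the next statement. Up to conjugating
by the involution $a\mapsto a^{*}$ of $L^{2}(M)$, this is
\cite[Corollary 2]{ChS}, obtained there from \cite{CS}. It is the property
through which the results of \cite{MSY,AMST} apply to tuples of full free
entropy dimension.

\begin{proposition}
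Suppose that $\delta^{*}(y)=n$. If $T_{1},\dots,T_{n}$ are trace-class
operators on $L^{2}(M)$ with $\sum_{j}[T_{j},y_{j}]=0$, then every $T_{j}$ is
zero.
\end{proposition}

\begin{proof}
Identify the trace class with the projective tensor product
$L^{2}(M)\hat{\otimes}L^{2}(M)$, letting $\xi\otimes\zeta$ act by
$v\mapsto\tau(\zeta v)\xi$. For $K\in B(H)$, the formula
$\Lambda_{K}(\xi\otimes\zeta)=\zeta\cdot(K\xi)$ defines a linear map of norm at
most $\norm{K}$ from the trace class to $L^{1}(W^{*}(y,s))$. Since
$[\xi\otimes\zeta,y_{j}]=\xi\otimes\zeta y_{j}-y_{j}\xi\otimes\zeta$, we have
$\Lambda_{K}([T,y_{j}])=\Lambda_{[y_{j},K]}(T)$. Taking $K=\Ee$ and using
\eqref{eq:commute}, we obtain
\[
\sum_{j}\Lambda_{[s_{j},\Ee]}(T_{j})=0\qquad(\epsilon>0).
\]
The operators $[s_{j},\Ee]$ are uniformly bounded. Along the sequence of
Corollary \ref{cor:sequence}, for $a\in M$,
\[
[s_{j},\Ee]a=s_{j}\Ee(a)-\Ee(s_{j}a)\to s_{j}a.
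\]
The algebraic tensor product $M\otimes M$ is dense in the trace class, so we may
pass to the limit and get $\sum_{j}\Lambda_{s_{j}}(T_{j})=0$. By
\eqref{eq:free} and the same density, for all $a,b\in M$ and all $i$,
\[
0=\sum_{j}\tau\big(s_{i}\,a\,\Lambda_{s_{j}}(T_{j})\,b\big)
=\tau\big((T_{i}a)\,b\big).
\]
Hence $T_{i}=0$.
\end{proof}

\end{document}
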